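\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}

\DeclareMathOperator{\Star}{Star}
\DeclareMathOperator{\Link}{Link}
\DeclareMathOperator{\genus}{genus}
\DeclareMathOperator{\valence}{valence}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\CV}{\mathbb{A}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}

\title[The degree theorem for the simplicial closure of Auter Space]{A short proof of the degree theorem for the simplicial closure of Auter Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
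Aygun--Miller proved that the graphs of degree at most $d$ form an $(n+d-2)$-connected subcomplex of the simplicial closure of rank $n$ Auter Space. We give a short proof. The whole simplicial closure is Cohen--Macaulay, and an elementary deletion lemma shows that lowering the degree bound by one preserves this property at the cost of one dimension.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Auter Space} $\CV_n$ is the based version of Culler--Vogtmann's Outer Space \cite{CV}. It parametrizes marked metric graphs of rank $n\geq 1$ with a basepoint $v_0$. In their work on homological stability for $\Aut(F_n)$, Hatcher--Vogtmann \cite{HVCerf} filtered $\CV_n$ by \emph{degree}, the sum of $\valence(v)-2$ over the vertices $v\neq v_0$. They showed that the part of degree at most $d$ is $(d-1)$-connected. McEwen--Zaremsky \cite{MZ} later reproved this using discrete Morse theory.

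Letting loops shrink to points produces the simplicial closure $\overline{\CV}_n$. Here each vertex of a graph carries a genus, which records the rank of the subgraph that was collapsed to it. Aygun--Miller \cite{AM} set
$$\deg(\Gamma)=\sum_{v\neq v_0}\big(\valence(v)+2\genus(v)-2\big)$$
and proved the following about the subcomplex $\overline{\CV}_n^{\leq d}$ on which the degree is at most $d$.

\begin{theorem}[Aygun--Miller]\label{main}
For all $n\geq 1$ and $d\geq 0$, the complex $\overline{\CV}_n^{\leq d}$ is $(n+d-2)$-connected.
\end{theorem}

This note gives a simpler proof. As in \cite{AM}, the complex is formally defined using sphere systems (Definition \ref{degree}). The idea is to prove more, namely that $\overline{\CV}_n^{\leq d}$ is weakly Cohen--Macaulay of dimension $n+d-1$ for $0\leq d\leq 2n-2$. For $d=2n-2$ this is a statement about the full sphere complex, and it follows at once from standard results. To pass from $d$ to $d-1$, one removes a family of pairwise disjoint open stars. In any simplicial complex, such a removal lowers the weak Cohen--Macaulay dimension by at most one.

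The proof in \cite{AM} takes as an input the case $d=0$, for manifolds with any number of boundary spheres. That case is Hatcher--Vogtmann's theorem on non-separating sphere systems \cite[Theorem 2.5]{HVFree}. Aygun--Miller use it to estimate the connectivity of certain links within the degree filtration, and then modify combinatorially triangulated disks by a double induction. None of these three steps is needed here, and the case $d=0$ becomes a consequence. We keep their other two inputs, Theorems \ref{contractible} and \ref{genuszero} below, which concern only full sphere complexes.

\begin{remark}
Descending the degree filtration from the full sphere complex, and the notion of a pillar, are ideas of \cite{AM}. Lemma \ref{pillar} is equivalent to the results of \cite[Section 3]{AM}, and we reprove it without their case analysis. The deletion used in Lemma \ref{deletion} is known in combinatorial commutative algebra. It was studied for finite complexes, in terms of homology, by Hibi \cite{Hibi} and Miyazaki \cite[Section 7]{Miyazaki}. See also \cite[Section 3]{HYZ}, where the same passage to links appears, and compare the rank selection theorem \cite{Baclawski}. We prove the homotopical statement that we need. Our contribution is the observation that this deletion accounts for the degree theorem.
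\end{remark}

\section{Background}

This section fixes notation and states the results that we quote.

\begin{convention}
A simplex $\sigma$ is identified with its set of vertices, which has size $|\sigma|$. Every complex $X$ contains the empty simplex, and $\Link_X(\emptyset)=X$. A space is $(-1)$-connected if it is non-empty, and every space is $k$-connected for $k\leq -2$. The symbol $\star$ denotes the join.
\end{convention}

\subsection{Sphere complexes}

For $n\geq 0$ and $b\geq 1$, write $M_{n,b}$ for the complement of $b$ open balls with disjoint closures in the connected sum of $n$ copies of $S^1\times S^2$. We call $n$ its \emph{genus}, and we fix a basepoint on its boundary.

\begin{definition}
A \emph{sphere system} in $M_{n,b}$ is a finite set of disjoint, pairwise non-isotopic embedded $2$-spheres, none of which bounds a ball or is parallel to a boundary sphere. The isotopy classes of sphere systems are the simplices of the \emph{sphere complex} $S(M_{n,b})$.
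\end{definition}

Cutting $M_{n,b}$ along a system $\sigma$ yields connected manifolds $N_1,\dots,N_k$ with $N_i\cong M_{n_i,b_i}$. We call them the \emph{pieces} of $\sigma$, and write $O^\sigma$ for the piece containing the basepoint. Enlarging $\sigma$ amounts to choosing a sphere system in each piece. This gives the standard identification
\begin{equation}\label{link}
\Link_{S(M_{n,b})}(\sigma)\cong S(N_1)\star\dots\star S(N_k),
\end{equation}
which is also used in \cite[Proof of Theorem 2.5]{HVFree} and \cite[Section 4]{AM}. Moreover,
\begin{equation}\label{count}
\sum_i (n_i-1)=n-1-|\sigma| \qquad\text{and}\qquad \sum_i b_i=b+2|\sigma|.
\end{equation}
To see this, cut along one sphere at a time. Each cut creates two boundary spheres, and it either lowers the genus of a component by one or splits a component in two while preserving the total genus.

\begin{definition}\label{degree}
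The \emph{weight} of $M_{n,b}$ is $w(M_{n,b})=2n+b-2$. The \emph{degree} $\deg(\sigma)$ of a sphere system $\sigma$ is the total weight of its pieces other than $O^\sigma$. We write $S^{\leq d}(M_{n,b})$ for the collection of simplices of degree at most $d$.
\end{definition}

The dual graph of $\sigma$ has a vertex for each piece and an edge for each sphere. When $b=1$, a piece $N_i\neq O^\sigma$ gives a non-basepoint vertex of genus $n_i$ and valence $b_i$. Thus our degree is that of the introduction, and $S^{\leq d}(M_{n,1})$ is precisely the complex $\overline{\CV}_n^{\leq d}$ as defined in \cite{AM}. Allowing $b>1$ will require no extra work.

\subsection{Known connectivity results}

We quote two theorems about full sphere complexes, and the usual estimate for joins.

\begin{theorem}[{Hatcher \cite[Theorem 2.1]{Hatcher}}]\label{contractible}
If $n\geq 1$ and $b\geq 1$, then $S(M_{n,b})$ is contractible.
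\end{theorem}

\begin{theorem}[{see Hatcher--Wahl \cite[Theorem 3.1 (1)]{HW05}}]\label{genuszero}
If $b\geq 1$, then $S(M_{0,b})$ is $(b-5)$-connected.
\end{theorem}

\begin{proposition}\label{join}
If the complex $X_i$ is $(a_i-2)$-connected for $1\leq i\leq k$, then $X_1\star\dots\star X_k$ is $(a_1+\dots+a_k-2)$-connected.
\end{proposition}

\section{Properties of degree}

By \eqref{count}, weight is additive under cutting along spheres, in any genus:
$$\sum_i w(N_i)=2\sum_i(n_i-1)+\sum_i b_i=w(M_{n,b}).$$
From now on, let $M=M_{n,b}$ with $n,b\geq 1$. Every piece of a sphere system in $M$ has positive weight. Otherwise it would be a ball $M_{0,1}$ or a product $M_{0,2}=S^2\times[0,1]$, and some sphere of the system would bound a ball, be parallel to a boundary sphere, or be parallel to another sphere of the system. (The two ends of a product piece cannot come from the same sphere, since $M$ is not closed.) Hence
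\begin{equation}\label{formula}
\deg(\sigma)=w(M)-w(O^\sigma)\leq 2n+b-3.
\end{equation}

\begin{definition}[Aygun--Miller]
The \emph{pillar} of a sphere system $\tau$ is the set of spheres of $\tau$ that have $O^\tau$ on exactly one side.
\end{definition}

\begin{lemma}\label{pillar}
Let $\sigma\subseteq\tau$ be simplices of $S(M)$. Then $\deg(\sigma)\leq\deg(\tau)$, with equality if and only if $\sigma$ contains the pillar of $\tau$. In particular, each $S^{\leq d}(M)$ is a subcomplex.
\end{lemma}

\begin{proof}
The spheres of $\tau\setminus\sigma$ lying in $O^\sigma$ cut it into pieces of $\tau$, one of which is $O^\tau$. By additivity, the total weight of the others is $w(O^\sigma)-w(O^\tau)=\deg(\tau)-\deg(\sigma)$. This number is therefore non-negative, and it is positive exactly when there is another piece. Since $O^\sigma$ is connected, that happens exactly when some sphere of $\tau\setminus\sigma$ has $O^\tau$ on one side and a different piece of $\tau$ on the other.
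\end{proof}

\section{New connectivity results}

We now prove Theorem \ref{main} by carrying the following property down the degree filtration.

\begin{definition}[{\cite[Definition 3.4]{HW10}}]
A simplicial complex $X$ is \emph{weakly Cohen--Macaulay of dimension $m$} if $\Link_X(\sigma)$ is $(m-|\sigma|-1)$-connected for every simplex $\sigma$. The case $\sigma=\emptyset$ says that $X$ is $(m-1)$-connected.
\end{definition}

The first lemma starts the induction.

\begin{lemma}\label{start}
$S(M)$ is weakly Cohen--Macaulay of dimension $3n+b-4$.
\end{lemma}

\begin{proof}
Let $\sigma$ have pieces $N_i\cong M_{n_i,b_i}$. By Theorems \ref{contractible} and \ref{genuszero}, each $S(N_i)$ is $(a_i-2)$-connected, where $a_i=3(n_i-1)+b_i$. By \eqref{count}, we have $\sum_i a_i=3n+b-3-|\sigma|$. So \eqref{link} and Proposition \ref{join} show that the link of $\sigma$ is $(3n+b-5-|\sigma|)$-connected.
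\end{proof}

The second lemma is the inductive step, and it holds for arbitrary simplicial complexes.

\begin{lemma}\label{deletion}
Let $X$ be weakly Cohen--Macaulay of dimension $m$ and let $A$ be a subcomplex. Suppose that every simplex of $X$ not in $A$ has a unique minimal face not in $A$. Then $A$ is weakly Cohen--Macaulay of dimension $m-1$.
\end{lemma}

\begin{proof}
We first show that $A$ is $(m-2)$-connected. This is vacuous unless $m\geq 1$. Let $c$ range over the minimal simplices of $X$ not in $A$. By hypothesis, a simplex not in $A$ contains exactly one such $c$. Thus $X$ is the union of $A$ and the stars $\Star_X(c)=c\star\Link_X(c)$, distinct stars meet only inside $A$, and
$$\Star_X(c)\cap A=\partial c\star\Link_X(c).$$
Call this intersection $L_c$. The sphere $\partial c$ is $(|c|-3)$-connected and $\Link_X(c)$ is $(m-|c|-1)$-connected, so $L_c$ is $(m-2)$-connected by Proposition \ref{join}. We can therefore extend the identity map $L_c\to L_c$, cell by cell, over the $(m-1)$-skeleton of $\Star_X(c)$. Together these extensions give a retraction
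$$A\cup X^{(m-1)}\longrightarrow A.$$
Its domain has the same $(m-1)$-skeleton as $X$, and so is $(m-2)$-connected. Hence the retract $A$ is $(m-2)$-connected too.

Now let $\sigma$ be a simplex of $A$. We check that the pair $\Link_A(\sigma)\subseteq\Link_X(\sigma)$ satisfies the hypotheses of the lemma with $m-|\sigma|$ in place of $m$. The link of a simplex $\rho$ in $\Link_X(\sigma)$ is $\Link_X(\sigma\cup\rho)$, so $\Link_X(\sigma)$ is weakly Cohen--Macaulay of dimension $m-|\sigma|$. If $\rho$ is not in $\Link_A(\sigma)$, let $c$ be the minimal face of $\sigma\cup\rho$ not in $A$. Then a face of $\rho$ lies outside $\Link_A(\sigma)$ exactly when it contains $c\setminus\sigma$, so $c\setminus\sigma$ is the unique minimal such face. The first paragraph now shows that $\Link_A(\sigma)$ is $(m-|\sigma|-2)$-connected, as required.
\end{proof}

\begin{theorem}\label{general}
Let $M=M_{n,b}$ with $n,b\geq 1$, and let $d\geq 0$. Then $S^{\leq d}(M)$ is $(n+d-2)$-connected. If $d\leq 2n+b-3$, it is weakly Cohen--Macaulay of dimension $n+d-1$.
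\end{theorem}

\begin{proof}
For $d\geq 2n+b-3$, we have $S^{\leq d}(M)=S(M)$ by \eqref{formula}, and this is contractible by Theorem \ref{contractible}. It therefore suffices to prove the second assertion, which we do by downward induction on $d$.

The case $d=2n+b-3$ is Lemma \ref{start}. Suppose that the assertion holds for some $d\geq 1$. A simplex of $S^{\leq d}(M)$ lies outside $S^{\leq d-1}(M)$ exactly when it has degree $d$. By Lemma \ref{pillar}, such a simplex has a unique minimal face of degree $d$, namely its pillar. By Lemma \ref{deletion}, $S^{\leq d-1}(M)$ is weakly Cohen--Macaulay of dimension $n+d-2$.
\end{proof}

Taking $b=1$ gives Theorem \ref{main}.

\end{document}
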